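\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.9cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Lemma}[Th]{Lemma}
\newtheorem{Prop}[Th]{Proposition}
\theoremstyle{definition}
\newtheorem{Rem}[Th]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\DD}{\mathbf{D}}
\newcommand{\FF}{\mathbf{F}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\ab}{\mathbf{a}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\epsilon}
\newcommand{\Oinf}{\mathcal{O}(\eps^\infty)}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Atypical exits: a short proof]{A Short Proof of the Power Laws for Atypical Exits Near a Repelling Equilibrium}
\author{Claude}
\date{Autonomous unpublished manuscript}

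\begin{abstract}
We consider a diffusion with small white noise started near a repelling equilibrium of its drift. Bakhtin and Chen showed that the probability of leaving a surrounding domain through a given part of the boundary behaves like a power of the noise strength, and they found the exponent, the constant and the conditional exit law. We prove these results, under the same assumptions, by elementary stochastic calculus. The diffusion stays close to one deterministic orbit with a random starting point. The density of that point is found by applying It\^o's formula to a single Gaussian kernel, and a linear change of variables then gives the asymptotics. No Malliavin calculus, iteration over time intervals or large deviation theory is used.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper concerns the way solutions of
\begin{equation}\label{eq:SDE}
dX_t=b(X_t)\,dt+\eps\sigma(X_t)\,dW_t
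\end{equation}
leave a neighborhood of an unstable zero of $b$ when $\eps$ is small. The typical behavior has long been understood. Kifer \cite{Kif81} proved that the exit takes a time of order $\log\eps^{-1}$ and follows the most unstable direction. Limit theorems for the exit point and time were obtained in \cite{Eiz84}, \cite{Day95}, \cite{Bak08}, and such theorems are the basis of the analysis of noisy heteroclinic networks in \cite{Bak11}.

The atypical events in this problem have polynomially small probabilities. For long exit times, this was seen at the logarithmic level by Mikami \cite{Mik95}. Sharp asymptotics were found by Bakhtin and Pajor-Gyulai in dimension one, first with Malliavin calculus \cite{BPG19} and then with an elementary iterative scheme \cite{BPG18}, and by Bakhtin and Chen in all dimensions \cite{BC21b}.

Atypical exit locations were treated by Bakhtin and Chen in \cite{BC21a}. Suppose that the linearization of $b$ at $0$ has eigenvalues $\lambda_1>\dots>\lambda_d>0$, and let $\tau$ be the exit time from a domain $\DD\ni0$. Let $A\subset\partial\DD$ be a regular set, and let $i$ be the smallest number such that $\overline A$ meets the invariant manifold associated with $\lambda_1,\dots,\lambda_i$. Their theorem says that
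\begin{equation}\label{eq:rho}
\PP\{X_\tau\in A\}=\eps^{\rho_i}\big(\mu(A)+o(1)\big),\qquad
\rho_i=\sum_{j<i}\Big(\frac{\lambda_j}{\lambda_i}-1\Big),
\end{equation}
for an explicit measure $\mu$ carried by that manifold.

The proof in \cite{BC21a} is the only one we know. It starts from a density estimate of \cite{BC21b}, which rests on the Malliavin calculus bounds of \cite{BC14} and holds up to a small multiple of $\log\eps^{-1}$. An induction over time intervals extends the approximation to longer times, and this yields the probabilities of exit through rectangles on the faces of a small cube. The result is carried to $\partial\DD$ by a large deviation bound, an approximation by unions of rectangles, and an induction on $i$. The later work \cite{BCP22} on planar saddles also relies on Malliavin calculus.

\medskip

In the present paper, we give a short proof of \eqref{eq:rho} in the full generality of \cite{BC21a}. We work in coordinates where the drift is linear on all of $\DD$, and define a random vector $\Xi$ by adding a Gaussian vector of size $\eps$ to the position at a late time, flowing back to time $0$, and dividing by $\eps$. There are three ingredients.
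\begin{enumerate}
\item Outside an event of superpolynomially small probability, the diffusion exits next to the point where the orbit of $\eps\Xi$ exits.
\item The density of $\Xi$ converges locally uniformly. At each point, it is the terminal expectation of an explicit positive process that is almost a martingale, so one application of Gronwall's inequality computes it.
\item A diagonal change of variables with Jacobian $\eps^{\rho_i}$ reduces \eqref{eq:rho} to dominated convergence.
\end{enumerate}
Besides It\^o's formula and Gronwall's inequality, we use only the Burkholder--Davis--Gundy (BDG) inequality and the existence and uniqueness theorem for equations with Lipschitz coefficients. The argument also gives the joint asymptotics of the exit point and the exit time, which \cite{BC21a} left for later work; see Remark~\ref{rem:joint}.

Several ideas are borrowed. Describing the exit by an orbit with a nearly Gaussian starting point goes back to \cite{Eiz84}, \cite{Day95}, \cite{Bak08}. The linearizing coordinates and the Gaussian computation behind (3) are those of \cite{BC21a}. The process in (2) comes from the first step of Levi's parametrix method (see \cite{MS67}), with the coefficients frozen along a deterministic orbit as in \cite{KMM10} and \cite{DM10}. Bass and Perkins \cite{BP09} and Menozzi \cite{Men11} used this first step alone, with a regularized kernel, to prove uniqueness for martingale problems. Those arguments are carried out on bounded time intervals. Our observation is that near a repelling equilibrium the frozen kernel has a \emph{relative} error of order $\eps$ per unit time, uniformly in time, so that a single step covers the whole exit.

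Section~\ref{sec:heuristic} explains the idea on an example, and Section~\ref{sec:setting} states the results. In Section~\ref{sec:proof} we derive them from a lemma and two propositions, which are proved in Sections~\ref{sec:density} and~\ref{sec:exit}.

\section{A heuristic computation for the linear case}\label{sec:heuristic}

This section is motivation only. As in \cite[Section 2]{BC21a}, take $d=2$, $\DD=(-1,1)^2$, $X_0=0$, $\sigma=I$ and $b(x)=\ab x$ with $\ab=\mathrm{diag}(\lambda_1,\lambda_2)$. Then $X_t=\eps e^{\ab t}U_t$, where $U_t=\int_0^te^{-\ab s}dW_s$, and
\[
X_t-\eps e^{\ab t}U_\infty=-\eps\int_t^\infty e^{\ab(t-s)}dW_s
\]
is of order $\eps$ at every time. So $X$ should exit where the orbit of $\eps U_\infty$ does. The orbit of $\eps x$ exits through a horizontal side exactly when
\[
|x^1|\le\eps^{\lambda_1/\lambda_2-1}|x^2|^{\lambda_1/\lambda_2}.
\]
If $p$ is the density of $U_\infty$, the substitution $x^1=\eps^{\rho_2}u^1$ shows that this thin set has probability asymptotic to $2\eps^{\rho_2}\int_\R|s|^{\lambda_1/\lambda_2}p(0,s)\,ds$.

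When $\sigma$ is not constant, the difficulty is to control the density, since weak convergence says nothing about such thin sets. In the example, the conditional density of $U_\infty$ at $x$, given the past up to time $t$, is a positive martingale. It is a Gaussian function of $U_t-x$ with covariance $\int_t^\infty e^{-2\ab s}ds$, and it is negligible unless $X_t$ is within roughly $\eps$ of the point $\eps e^{\ab t}x$. This suggests that, in general, the density at $x$ depends essentially only on the values of $\sigma$ along the orbit of $\eps x$. We will put these values into the covariance and check that the martingale property nearly survives.

\section{Setting and the main result}\label{sec:setting}

The assumptions are those of \cite{BC21a}. We are given an open simply connected set $\DD\subset\R^d$ that contains $0$ and has $C^1$ boundary, and a bounded $C^5$ vector field $b$ on $\R^d$ with flow $(S_t)_{t\in\R}$. We assume that
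\begin{itemize}
\item $b(x)=\ab x+\mathcal O(|x|^2)$, where $\ab=\mathrm{diag}(\lambda_1,\dots,\lambda_d)$ and $\lambda_1>\dots>\lambda_d>0$;
\item the forward orbit of every point of $\DD\setminus\{0\}$ reaches $\partial\DD$;
\item $\langle\mathbf n,b\rangle>0$ on $\partial\DD$, where $\mathbf n$ is the outer normal;
\item there is a $C^5$ diffeomorphism $f$ between neighborhoods of $0$ with $f(0)=0$, $Df(0)=I$ and $Df(x)b(x)=\ab f(x)$.
\end{itemize}
We fix a small open ball $O$ centered at $0$ with $f^{-1}(\overline O)\subset\DD$. In equation \eqref{eq:SDE},
\begin{itemize}
\item $(W_t,\mathcal F_t)$ is a standard $n$-dimensional Wiener process, $n\ge d$;
\item $\sigma$ is a $C^3$ field of $d\times n$ matrices, and $\sigma(0)$ has rank $d$;
\item $X_0=\eps\xi_\eps$ is $\mathcal F_0$-measurable, $\xi_\eps\to\xi_0$ in distribution, and, for some $C,c>0$,
\begin{equation}\label{eq:tail}
\PP\{|\xi_\eps|>r\}\le Ce^{-r^c},\qquad r\ge0,\ \eps\in[0,1).
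\end{equation}
\end{itemize}
The exit time is $\tau=\inf\{t>0:X_t\notin\DD\}$.

\medskip

For $x\in\R^d$, we write $x^{<i}=(x^1,\dots,x^{i-1})$, and similarly $x^{\le i}$ and $x^{\ge i}$. Let $\Lambda^k$ be the span of the first $k$ coordinate vectors, and set
\[
M^k=\bigcup_{t\in\R}S_tf^{-1}(\Lambda^k\cap O),\qquad N^k=M^k\cap\partial\DD,\qquad k=0,1,\dots,d.
\]
In particular, $N^0=\emptyset$. The \emph{index} of a nonempty set $A\subset\partial\DD$ is the smallest $i$ with $\overline A\cap N^i\ne\emptyset$. A Borel set $A$ of index $i$ is \emph{$N$-regular} if
\begin{equation}\label{eq:regular}
\HH^{i-1}(\partial_{\partial\DD}A\cap N^i)=0.
\end{equation}
Here $\partial_{\partial\DD}A$ is the boundary of $A$ relative to $\partial\DD$, and $\HH^{s}$ is the $s$-dimensional Hausdorff measure. For $d=1$, this condition always holds.

Let $\BB_L=[-L,L]^d$, $\FF^i_{L\pm}=\{x\in\BB_L:x^i=\pm L\}$ and $L(O)=\sup\{L:\BB_L\subset O\}$. For $L<L(O)$, let $\zeta_L:\partial\DD\to\partial\BB_L$ be the map that follows the flow backward to $f^{-1}(\partial\BB_L)$ and then applies $f$. Lemma~\ref{lem:flow} below shows that it is a well-defined bijection.

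We denote by $g_\Gamma$ the centered Gaussian density on $\R^d$ with covariance $\Gamma$. Set
\begin{gather*}
\CC=\int_0^\infty e^{-\ab s}\sigma(0)\sigma(0)^\intercal e^{-\ab s}ds
=\bigg(\frac{(\sigma(0)\sigma(0)^\intercal)^{jk}}{\lambda_j+\lambda_k}\bigg)_{j,k=1}^d,
\qquad \beta_i=\sum_{j<i}\frac{\lambda_j}{\lambda_i},\\
\chi^i_\pm(y)=\int_{\{\pm(x^i+y^i)>0\}}|x^i+y^i|^{\beta_i}\,g_\CC(-y^{<i},x^{\ge i})\,dx^{\ge i},\qquad y\in\R^d,
\end{gather*}
and define a measure on $\partial\DD$ by
\begin{equation}\label{eq:mu}
\mu^i_L(A)=L^{-\beta_i}\sum_{\pm}\EE\chi^i_\pm(\xi_0)\;\HH^{i-1}\big(\zeta_L(A)\cap\FF^i_{L\pm}\cap\Lambda^i\big).
\end{equation}
With $\rho_i$ as in \eqref{eq:rho}, the main theorem of \cite{BC21a} and its conditional form read as follows.

\begin{Th}\label{thm:main}
For every $N$-regular set $A$ of index $i$, there is $L_A\in(0,L(O))$ such that
\[
\lim_{\eps\to0}\eps^{-\rho_i}\PP\{X_\tau\in A\}=\mu^i_L(A),\qquad 0<L<L_A.
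\]
\end{Th}

\begin{Th}\label{thm:cond}
If, moreover, $0<L<L_A$ and $\mu^i_L(A)>0$, then the law of $X_\tau$ conditioned on $\{X_\tau\in A\}$ converges weakly to $\mu^i_L(\,\cdot\,\cap A)/\mu^i_L(A)$ as $\eps\to0$.
\end{Th}

\section{Proof of the main result}\label{sec:proof}

From now on, $\eps$ is sufficiently small, and $C,c>0$ are constants that may change from line to line but do not depend on $\eps$ or on the time and space variables. We write $\Oinf$ for a quantity bounded by $C_m\eps^m$ for every $m$, with the same uniformity.

\subsection{The auxiliary results}
We begin with the standard extension of the conjugacy along the flow.

\begin{Lemma}\label{lem:flow}
The set $\overline\DD$ is compact, and $f^{-1}|_O$ extends to a $C^5$ diffeomorphism $\Phi$ from $\R^d$ onto an open set containing $\overline\DD$, with $\Phi(e^{\ab t}y)=S_t\Phi(y)$ for all $t$ and $y$. For each $y\ne0$, there is exactly one $\theta(y)\in\R$ such that
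\[
\pi(y):=\Phi\big(e^{\ab\theta(y)}y\big)\in\partial\DD.
\]
The maps $\theta$ and $\pi$ are continuous on $\R^d\setminus\{0\}$.
\end{Lemma}

We now write $f$ for $\Phi^{-1}$. The definitions give
\begin{equation}\label{eq:pi}
\pi(e^{\ab t}y)=\pi(y),\quad \theta(e^{\ab t}y)=\theta(y)-t,\quad
N^k=\partial\DD\cap\Phi(\Lambda^k),\quad \pi|_{\partial\BB_L}=\zeta_L^{-1}.
\end{equation}

By It\^o's formula, if $X_0\in\DD$, then up to time $\tau$ the process $f(X_t)$ solves
\begin{equation}\label{eq:Y}
dY_t=\ab Y_t\,dt+\eps F(Y_t)\,dW_t+\eps^2G(Y_t)\,dt,
\end{equation}
where $F=(Df\,\sigma)\circ\Phi$ and $G^k=\frac12\tr(\sigma\sigma^\intercal\nabla^2f^k)\circ\Phi$ are locally Lipschitz, and $F(0)=\sigma(0)$. Choose $R$ with $f(\overline\DD)\subset\{|y|\le R\}$. We alter $F$ and $G$ outside this ball so that both are bounded and Lipschitz, and $F(y)=\sigma(0)$ for $|y|\ge R+1$. Let $Y$ be the solution of \eqref{eq:Y} on $[0,\infty)$, with $Y_0=f(X_0)$ if $X_0\in\DD$ and $Y_0=0$ otherwise. By pathwise uniqueness, $Y_t=f(X_t)$ for $t\le\tau$ on the event $\{X_0\in\DD\}$.

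The process $U_t=\eps^{-1}e^{-\ab t}Y_t$ satisfies
\begin{equation}\label{eq:U}
dU_t=e^{-\ab t}dH_t,\qquad H_t=\int_0^tF(Y_s)\,dW_s+\eps\int_0^tG(Y_s)\,ds.
\end{equation}
Since $Df(0)=I$ and $|f(x)|\le C|x|$ on $\overline\DD$, the assumptions on $\xi_\eps$ imply that
\begin{equation}\label{eq:U0}
U_0\to\xi_0\ \text{ in distribution},\qquad \sup_\eps\EE|U_0|^m<\infty\ \text{ for every }m.
\end{equation}
Let $Z$ be a standard Gaussian vector in $\R^d$, independent of everything else, and put
\[
T=\eps^{-1/4},\qquad \Xi=U_T+e^{-\ab T}Z,\qquad p(x)=\EE g_\CC(x-\xi_0).
\]

\begin{Prop}\label{prop:density}
The vector $\Xi$ has a density $p_\eps$ such that
\begin{enumerate}
\item $p_\eps(x)\le C_m\big((1+|x|)^{-m}+\eps^m\big)$ for all $x\in\R^d$ and $m\ge1$;
\item $p_\eps(x_\eps)\to p(x)$ whenever $x_\eps\to x$ as $\eps\to0$.
\end{enumerate}
\end{Prop}

\begin{Prop}\label{prop:exit}
There are numbers $\delta_\eps\to0$ such that, with probability $1-\Oinf$,
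\[
X_0\in\DD,\qquad|\Xi|\le\eps^{-1},\qquad |\tau-\theta(\eps\Xi)|<\delta_\eps,\qquad|X_\tau-\pi(\eps\Xi)|<\delta_\eps.
\]
\end{Prop}

Proposition~\ref{prop:density} is proved in Section~\ref{sec:density}, and the other two statements in Section~\ref{sec:exit}.

\subsection{Derivation of Theorems \ref{thm:main} and \ref{thm:cond}}
Let $A$ be $N$-regular of index $i$, let $\varphi$ be continuous on $\partial\DD$, and set $\phi=\varphi\one_A$. We take $\phi(X_\tau)=0$ if $\tau=\infty$ or $X_\tau\notin\partial\DD$. We will find $L_A$, not depending on $\varphi$, such that
\begin{equation}\label{eq:goal}
\lim_{\eps\to0}\eps^{-\rho_i}\EE\phi(X_\tau)=\int\phi\,d\mu^i_L,\qquad 0<L<L_A.
\end{equation}
The case $\varphi\equiv1$ is Theorem~\ref{thm:main}. Dividing \eqref{eq:goal} by that case gives Theorem~\ref{thm:cond}.

\medskip

Step 1. We locate the orbits that exit near $A$. Let $K$ be a compact neighborhood of $\overline A$ in $\partial\DD$ that is disjoint from the closed set $N^{i-1}$. Define
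\[
\|y^{<i}\|=\max_{j<i}|y^j|^{1/\lambda_j},\qquad\|y^{\ge i}\|=\max_{j\ge i}|y^j|^{1/\lambda_j},
\]
the first being $0$ if $i=1$. Both are multiplied by $e^t$ when $y$ is replaced by $e^{\ab t}y$. The second does not vanish on the compact set $f(K)$. Hence there is $\kappa>0$ such that
\begin{equation}\label{eq:cone}
\pi(y)\in K\quad\Longrightarrow\quad\|y^{<i}\|\le\kappa\|y^{\ge i}\|.
\end{equation}

\medskip

Step 2. We change variables. For $z\in\partial\DD$, let $\phi^+_\eps(z)$ and $\phi^-_\eps(z)$ be the supremum and the infimum of $\phi$ over $\{z'\in\partial\DD:|z'-z|<\delta_\eps\}$. These functions are semicontinuous and uniformly bounded, and they vanish outside $K$. By Proposition~\ref{prop:exit},
\begin{equation}\label{eq:sandwich}
I_\eps^--\Oinf\le\EE\phi(X_\tau)\le I_\eps^++\Oinf,\qquad
I^\pm_\eps=\int_{\{|x|\le\eps^{-1}\}}\phi^\pm_\eps(\pi(\eps x))\,p_\eps(x)\,dx.
\end{equation}
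Let $t_\eps=\lambda_i^{-1}\log\eps^{-1}$. For $u\in\R^d$, define $x_\eps=x_\eps(u)$ and $y_\eps=y_\eps(u)$ by
\[
x_\eps^j=\begin{cases}\eps^{\lambda_j/\lambda_i-1}u^j,&j<i,\\ u^j,&j\ge i,\end{cases}
\qquad\qquad
y_\eps^j=\begin{cases}u^j,&j\le i,\\ \eps^{1-\lambda_j/\lambda_i}u^j,&j>i.\end{cases}
\]
Then $y_\eps=e^{\ab t_\eps}(\eps x_\eps)$, so $\pi(\eps x_\eps)=\pi(y_\eps)$. The map $u\mapsto x_\eps$ has Jacobian $\eps^{\rho_i}$. Therefore,
\begin{equation}\label{eq:rescaled}
\eps^{-\rho_i}I^\pm_\eps=\int_{\R^d}\phi^\pm_\eps(\pi(y_\eps))\,p_\eps(x_\eps)\,\one_{\{|x_\eps|\le\eps^{-1}\}}\,du.
\end{equation}

\medskip

Step 3. We pass to the limit. By \eqref{eq:cone} and part (1) of Proposition~\ref{prop:density}, the absolute value of the integrand in \eqref{eq:rescaled} is at most
\[
C_m(1+|u^{\ge i}|)^{-m}\,\one_{\{\|u^{<i}\|\le\kappa\|u^{\ge i}\|\}}.
\]
This is integrable for large $m$, because the integral of the indicator in $u^{<i}$ grows at most polynomially in $|u^{\ge i}|$.

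As $\eps\to0$, we have $x_\eps\to(0,u^{\ge i})$ and $y_\eps\to\bar u:=(u^{\le i},0)$. If $u^i\neq0$ and $\pi(\bar u)\notin\partial_{\partial\DD}A$, then $\pi$ is continuous at $\bar u$ and $\phi$ is continuous at $\pi(\bar u)$. By part (2) of Proposition~\ref{prop:density}, the integrand then converges to $\phi(\pi(\bar u))\,p(0,u^{\ge i})$.

The remaining $u$ form a Lebesgue null set. For $i=1$ this is clear, since \eqref{eq:regular} says that $\partial_{\partial\DD}A\cap N^1=\emptyset$. For $i>1$, fix $u^i\ne0$. The point $z=\pi(\bar u)$ lies in $N^i$, satisfies $f^i(z)\ne0$, and determines $u^{<i}$ by
\[
u^j=f^j(z)\,\big|u^i/f^i(z)\big|^{\lambda_j/\lambda_i},\qquad j<i.
\]
The right-hand side is locally Lipschitz on $\{f^i\ne0\}$. By \eqref{eq:regular}, it maps the points of $\partial_{\partial\DD}A\cap N^i$ in its domain to a null set of $\R^{i-1}$, and Fubini's theorem applies.

Dominated convergence and \eqref{eq:sandwich} now give
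\begin{equation}\label{eq:limit}
\lim_{\eps\to0}\eps^{-\rho_i}\EE\phi(X_\tau)=\int_{\R^d}\phi(\pi(\bar u))\,p(0,u^{\ge i})\,du.
\end{equation}

\medskip

Step 4. We identify the limit. Let $L>0$. If $\pm u^i>0$, the orbit of $\bar u$ passes through $(v,\pm L,0)$, where $v^j=u^j(L/|u^i|)^{\lambda_j/\lambda_i}$ for $j<i$. Since $du^{<i}=(|u^i|/L)^{\beta_i}dv$, the right-hand side of \eqref{eq:limit} equals
\[
L^{-\beta_i}\sum_\pm\bigg(\int_{\{\pm u^i>0\}}|u^i|^{\beta_i}p(0,u^{\ge i})\,du^{\ge i}\bigg)\bigg(\int_{\R^{i-1}}\phi\big(\pi(v,\pm L,0)\big)\,dv\bigg),
\]
where integration over $\R^0$ means evaluation. The first integral is $\EE\chi^i_\pm(\xi_0)$, by the definition of $p$ and the shift $x^{\ge i}=u^{\ge i}-\xi_0^{\ge i}$. By \eqref{eq:cone}, the second integrand vanishes unless $|v^j|\le\kappa^{\lambda_j}L^{\lambda_j/\lambda_i}$ for all $j<i$. As $\lambda_j>\lambda_i$, we can choose $L_A\in(0,L(O))$ so that all these bounds are less than $L$ whenever $L<L_A$. For such $L$, only points $(v,\pm L,0)$ in $\FF^i_{L\pm}\cap\Lambda^i$ contribute, and there $\pi=\zeta_L^{-1}$. Comparing with \eqref{eq:mu}, we obtain \eqref{eq:goal}.\qed

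\begin{Rem}\label{rem:joint}
For every bounded continuous function $\varphi$ on $\partial\DD\times\R$, we also have
\[
\lim_{\eps\to0}\eps^{-\rho_i}\EE\big[\varphi(X_\tau,\tau-t_\eps);\,X_\tau\in A\big]
=\int_{\{\pi(\bar u)\in A\}}\varphi\big(\pi(\bar u),\theta(\bar u)\big)\,p(0,u^{\ge i})\,du.
\]
Indeed, apply Steps 2 and 3 to $\phi(z,r)=\varphi(z,r)\one_A(z)$, with the supremum and infimum taken over $|z'-z|<\delta_\eps$ and $|r'-r|<\delta_\eps$. The only additional facts needed are the estimate for $\tau$ in Proposition~\ref{prop:exit} and the relation $\theta(\eps x_\eps)-t_\eps=\theta(y_\eps)\to\theta(\bar u)$.
\end{Rem}

\section{The density estimate}\label{sec:density}

\begin{proof}[Proof of Proposition~\ref{prop:density}]
Let $Q=FF^\intercal$, a bounded Lipschitz matrix function. Fix $x\in\R^d$; all estimates will be uniform in $x$. For $0\le t\le T$, define
\[
Q_t=Q(\eps e^{\ab t}x),\qquad
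\Gamma_t=e^{-2\ab T}+\int_t^Te^{-\ab s}Q_se^{-\ab s}ds,\qquad
J_t=g_{\Gamma_t}(U_t-x).
\]
Since $\Gamma_T$ is the covariance of $e^{-\ab T}Z$, the vector $\Xi$ has the density
\[
p_\eps(x)=\EE J_T.
\]
We will show that $\EE J_t$ is almost constant in $t$.

\medskip

Step 1. We rescale the kernel. Set $V_t=e^{\ab t}(U_t-x)$ and
\[
\Sigma_t=e^{\ab t}\Gamma_te^{\ab t}=e^{-2\ab(T-t)}+\int_0^{T-t}e^{-\ab s}Q_{t+s}e^{-\ab s}ds.
\]
We claim that
\begin{equation}\label{eq:Sigma}
cI\le\Sigma_t\le CI.
\end{equation}
The upper bound holds because $Q$ is bounded. For the lower bound, note that $Q\ge cI$ outside some annulus $\{r_0\le|y|\le R+1\}$ with $r_0>0$. Since $|e^{\ab s}y|\ge e^{\lambda_ds}|y|$ for $s\ge0$, every orbit spends at most a fixed time $t_*$ in this annulus. If $T-t\le t_*+1$, the first term of $\Sigma_t$ gives the bound. Otherwise, $Q_{t+s}\ge cI$ on a set of $s\in[0,t_*+1]$ of measure at least $1$, and the integral gives it.

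It follows that
\begin{equation}\label{eq:J}
J_t=e^{t\tr\ab}g_{\Sigma_t}(V_t)\le C\exp\big(T\tr\ab-c|V_t|^2\big).
\end{equation}

\medskip

Step 2. We apply It\^o's formula. Gaussian densities satisfy $\partial_tg_{\Gamma_t}=\frac12\tr(\dot\Gamma_t\nabla^2g_{\Gamma_t})$, and here $\dot\Gamma_t=-e^{-\ab t}Q_te^{-\ab t}$. With $w_t=\Sigma_t^{-1}V_t$, we have, at the point $U_t-x$,
\[
e^{-\ab t}\nabla g_{\Gamma_t}=-w_tJ_t,\qquad
e^{-\ab t}(\nabla^2g_{\Gamma_t})e^{-\ab t}=(w_tw_t^\intercal-\Sigma_t^{-1})J_t.
\]
Thus \eqref{eq:U} gives $dJ_t=r_tJ_t\,dt-J_t\langle w_t,F(Y_t)\,dW_t\rangle$, where
\[
r_t=\tfrac12\tr\Big[\big(Q(Y_t)-Q_t\big)\big(w_tw_t^\intercal-\Sigma_t^{-1}\big)\Big]-\eps\langle G(Y_t),w_t\rangle.
\]
By \eqref{eq:Sigma} and \eqref{eq:J}, the stochastic integrand is bounded for each fixed $\eps$. Hence
\begin{equation}\label{eq:EJ}
\EE J_t=\EE J_0+\int_0^t\EE[r_sJ_s]\,ds.
\end{equation}

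\medskip

Step 3. We bound the drift. Since $Y_t-\eps e^{\ab t}x=\eps V_t$ and $Q$ is Lipschitz, we have $|Q(Y_t)-Q_t|\le C\eps|V_t|$. Together with \eqref{eq:Sigma}, this gives
\[
|r_t|\le C\eps\,(1+|V_t|^3).
\]
If $|V_t|\le\eps^{-1/6}$, then $|r_t|\le C\eps^{1/2}$. If $|V_t|>\eps^{-1/6}$, then \eqref{eq:J} and $T=\eps^{-1/4}$ yield
\[
|r_t|J_t\le C\exp\big(C\eps^{-1/4}-c\eps^{-1/3}\big)=\Oinf.
\]
So in all cases $|r_t|J_t\le C\eps^{1/2}J_t+\Oinf$, with a deterministic remainder. We insert this in \eqref{eq:EJ} and apply Gronwall's inequality to $|\EE J_t-\EE J_0|$. Since $\eps^{1/2}T=\eps^{1/4}$, the result is
\begin{equation}\label{eq:key}
|p_\eps(x)-\EE J_0|\le C\eps^{1/4}\,\EE J_0+\Oinf.
\end{equation}

\medskip

Step 4. It remains to examine $\EE J_0=\EE g_{\Gamma_0}(U_0-x)$. We have $\Gamma_0=\Sigma_0$, so \eqref{eq:Sigma} gives
\[
J_0\le C_m(1+|U_0-x|)^{-m}\le C_m(1+|U_0|)^m(1+|x|)^{-m}.
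\]
With \eqref{eq:U0} and \eqref{eq:key}, this proves (1).

Now replace $x$ by $x_\eps$, where $x_\eps\to x$. For each $s$, we have $Q_s\to\sigma(0)\sigma(0)^\intercal$, so $\Gamma_0\to\CC$ by dominated convergence, and $g_{\Gamma_0}\to g_\CC$ uniformly. By \eqref{eq:U0}, $\EE J_0\to\EE g_\CC(\xi_0-x)=p(x)$. Thus \eqref{eq:key} proves (2).
\end{proof}

\section{Exit from the domain}\label{sec:exit}

\subsection{Proof of Proposition~\ref{prop:exit}}
For $0\le t\le T$, equation \eqref{eq:U} gives
\[
Y_t-e^{\ab t}(\eps\Xi)=-\eps e^{\ab(t-T)}Z-\eps\int_t^Te^{\ab(t-s)}dH_s.
\]
After integration by parts, the $j$th coordinate of the integral is
\[
e^{\lambda_j(t-T)}H^j_T-H^j_t+\int_t^T\lambda_je^{\lambda_j(t-s)}H^j_s\,ds,
\]
which is at most $2\sup_{s\le T}|H_s|$ in absolute value. By the BDG inequality, the $L^m$ norm of this supremum is at most $C_m(T^{1/2}+\eps T)\le C_m\eps^{-1/8}$ for every $m\ge2$. Markov's inequality, \eqref{eq:tail} and \eqref{eq:U0} now show that the event
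\[
E=\Big\{X_0\in\DD,\quad|U_0|\le\eps^{-1/2},\quad\sup_{t\le T}\big|Y_t-e^{\ab t}(\eps\Xi)\big|\le\eps^{1/2}\Big\}
\]
has probability $1-\Oinf$. On $E$, the case $t=0$ gives $|\Xi|\le2\eps^{-1/2}\le\eps^{-1}$.

On $E\cap\{\tau>T\}$, we have $|Y_T|\le R$, and hence $|e^{\ab T}(\eps\Xi)|\le R+1$. This confines $\Xi$ to a set of volume $C\eps^{-d}e^{-T\tr\ab}=\Oinf$. Since $p_\eps\le C$ by Proposition~\ref{prop:density}, this event has probability $\Oinf$.

On $E\cap\{\tau\le T\}$, the point $y=e^{\ab\tau}(\eps\Xi)$ is within $\eps^{1/2}$ of $Y_\tau=f(X_\tau)\in f(\partial\DD)$. By \eqref{eq:pi} and the definition of $\theta$ and $\pi$,
\[
\pi(y)=\pi(\eps\Xi),\qquad\theta(y)=\theta(\eps\Xi)-\tau,\qquad\pi(Y_\tau)=X_\tau,\qquad\theta(Y_\tau)=0.
\]
The claim follows, since $\pi$ and $\theta$ are uniformly continuous on a compact neighborhood of $f(\partial\DD)$ that does not contain $0$.\qed

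\subsection{Proof of Lemma~\ref{lem:flow}}
For $y\in O$ and $s\ge0$, we have $e^{-\ab s}y\in O$ and $f^{-1}(e^{-\ab s}y)=S_{-s}f^{-1}(y)$. So the $C^5$ diffeomorphisms $y\mapsto S_tf^{-1}(e^{-\ab t}y)$, defined on the sets $e^{\ab t}O$, extend one another as $t\ge0$ grows. These sets increase to $\R^d$, and we obtain a diffeomorphism $\Phi$ onto an open set, with $\Phi(e^{\ab t}y)=S_t\Phi(y)$.

Let $y\ne0$. The orbit $\Phi(e^{\ab t}y)$ lies in $\DD\setminus\{0\}$ for very negative $t$, so it reaches $\partial\DD$. By transversality, it passes from $\DD$ to the complement of $\overline\DD$ whenever it meets $\partial\DD$. Hence it meets $\partial\DD$ exactly once, at a time $\theta(y)$. For each $\delta>0$, it is in $\DD$ at time $\theta(y)-\delta$ and outside $\overline\DD$ at time $\theta(y)+\delta$. These are open conditions on the starting point, so $\theta$ is continuous, and so is $\pi$.

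Every nonzero orbit of $e^{\ab t}$ crosses the unit sphere, on which $\theta$ is bounded. Therefore the closed set $B=\Phi^{-1}(\overline\DD)$ is bounded, hence compact. The nonempty set $\DD\cap\Phi(\R^d)=\DD\cap\Phi(B)$ is both open and closed in the connected set $\DD$, so it equals $\DD$. Thus $\overline\DD=\Phi(B)$ is a compact subset of $\Phi(\R^d)$.\qed

\end{document}
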